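\documentclass[oneside,a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathsf{G}}\renewcommand{\H}{\mathsf{H}}
\newcommand{\K}{\mathsf{K}}\renewcommand{\L}{\mathsf{L}}
\newcommand{\T}{\mathsf{T}}\newcommand{\U}{\mathsf{U}}
\newcommand{\SU}{\mathsf{SU}}\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Sp}{\mathsf{Sp}}\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\E}{\mathsf{E}}\newcommand{\F}{\mathsf{F}}
\newcommand{\Pf}{\mathrm{Pf}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\tS}{\tilde\Sigma}

\title{Actions of simple Lie groups on their homogeneous spaces of positive
Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

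\begin{document}
\maketitle
\begin{abstract}
Let $\G$ be a compact simple Lie group and $\H$ a proper connected subgroup of
maximal rank. We show that every nontrivial smooth action of $\G$ on $\G/\H$ is
transitive, apart from one action of $\Spin(7)$ on $\Spin(7)/\U(3)$.
\end{abstract}

\section*{Introduction}

A homogeneous space $\G/\H$ of a compact simple Lie group comes with an action
of $\G$, and it may carry very different ones: $\G$ also acts on itself by
conjugation. Rigidity is expected when the Euler characteristic is positive,
that is, when $\H$ has maximal rank. Must every nontrivial action of $\G$ on
$\G/\H$ then be transitive? The question belongs to W.-Y.~Hsiang's programme for
actions on homogeneous spaces \cite[Ch.~VII]{Hs} and was pursued by Hauschild.
He answered it for $\H$ a maximal torus \cite{Ha86,Ha10}, for the Grassmannians
of complex two-planes \cite{Ha06}, and for K\"ahlerian $\G/\H$ under an
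additional hypothesis on the action \cite{Ha10}. This paper answers it for all
$\G$ and $\H$.

Our starting point is the idea behind Frank's classification of cohomogeneity
one manifolds with positive Euler characteristic \cite{Fr}; see also \cite{AP}.
Positivity of $\chi$ produces isotropy groups of maximal rank, these are known
from the work of Borel and de Siebenthal, and $\chi$ is a sum of indices of
their Weyl groups. In cohomogeneity one, the transitive actions on spheres tie
the isotropy groups together. We have no control over the cohomogeneity, and tie
them together by localizing equivariant cohomology at an eigenvector of a
Coxeter element.

Throughout, $\G$ is compact, simply connected and simple, $\T$ is a maximal
torus, and $\T\subset\H\subsetneq\G$ is closed and connected. The Weyl groups
are $W$ and $W_\H$. Subgroups of spin groups are named after their images in the
orthogonal group. A \emph{rational copy} of $\G/\H$ is a closed connected
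orientable topological manifold with the rational cohomology ring of $\G/\H$.
Our first theorem holds without exceptions.

\begin{thm}\label{thm:fixed}
Let $\G$ act continuously and nontrivially on a rational copy $M$ of $\G/\H$.
Then $M^\T$ has exactly $\chi(\G/\H)$ components, all rationally acyclic, and a
Coxeter element permutes them in the same way as it permutes $W/W_\H$.
\end{thm}

Most of the paper is spent on passing from the Coxeter element to all of $W$.

\begin{thm}\label{thm:rational}
In the situation of theorem \ref{thm:fixed} the action is transitive, unless
$\G=\Spin(2n+1)$ with $n\geq3$ and $\H$ is one of
\[
\SO(2)\SO(2n-2)\ \ (n\text{ odd}),\qquad \SO(3)\SO(2n-2),\qquad \U(3)\ \ (n=3).
\]
For each of these pairs, some rational copy has a nontrivial smooth action that
is not transitive.
\end{thm}

On $\G/\H$ itself only the last pair survives. Recall that smooth actions are
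locally smooth in the sense of \cite{Br}.

\begin{thm}\label{thm:main}
Every nontrivial locally smooth action of $\G$ on a manifold homeomorphic to
$\G/\H$ is transitive, with one exception up to equivariant homeomorphism. The
exception is the cohomogeneity one action of $\SO(7)\subset\SO(8)$ on
\[
\SO(8)/\SO(2)\SO(6)\cong\Spin(7)/\U(3).
\]
\end{thm}

The exceptional action is classical and occurs in Frank's tables. Since actions
of $\G$ lift to coverings, transitivity also holds for disconnected $\H$, unless
$(\G,\H_0)=(\Spin(7),\U(3))$. We do not compare different transitive actions;
for that subject see \cite{On,Sh}. For $\G=\SU(n)$ there is nothing to compare,
as the Poincar\'e polynomial of $\G/\H$ determines $\H$ up to conjugacy.

Section 1 collects the tools, and theorem \ref{thm:fixed} is proved in section 2.
Section 3 explains the procedure that is applied to the individual groups in
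sections 4--8. Section 9 proves theorem \ref{thm:main}. The examples for theorem
\ref{thm:rational} are in appendix \ref{app:result}.

\section{Preliminaries}

From now on $M$ and the action are as in theorem \ref{thm:fixed}. In particular
$\dim M=\dim\G/\H$, and $\chi:=\chi(M)=[W:W_\H]$. We use \v Cech cohomology, with
complex coefficients unless stated otherwise, and we grade evenly graded rings
by half the cohomological degree. A proper closed subset of $M$ has no
cohomology in the dimension of $M$.

\subsection{Invariants}
Let $V=\mathfrak t\otimes\C$ and $S=\C[V]$. Choose rational basic invariants
$f_1,\dots,f_r$ of $W$, of degrees $2=d_1\leq\dots\leq d_r=h$. Here $h$ is the
Coxeter number, and $d_i<h$ for $i<r$. Put
\[
R=S^{W_\H},\qquad A=R/(f_1,\dots,f_r)=H^*(\G/\H).
\]
Let $\pi:V\to Y=V/W$ be the projection. When $f_i$ is regarded as a coordinate
on $Y$, or as an element of $H^*(B\G)$, we call it $c_i$. The discriminant
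$\Delta\in\C[Y]$ is the product of all roots and has degree $rh$. A vector is
\emph{regular} if $\Delta$ does not vanish on it. The scalars $\C^*$ act on all
quotients of $V$.

For a closed subgroup $\K\supset\T$, possibly disconnected, put
$W_\K=N_\K(\T)/\T$. Then $H^*(\G/\K)=S^{W_\K}/(f_1,\dots,f_r)$. The connected
subgroups of maximal rank are classified in \cite{BS}. In a classical group such
a subgroup is a product of \emph{blocks} $\U(k)$, $\SO(2k)$, $\SO(2k+1)$ or
$\Sp(k)$, each involving $k$ of the standard coordinates of $V$. We call $k$ the
size of the block. The data used for the exceptional groups are in appendix
\ref{app:tables}.

\subsection{Regular elements}
We need two results of Springer \cite[3.2, 3.4, 4.2]{Sp}. They concern a finite
reflection group with degrees $e_i$ and a primitive $k$-th root of unity $\xi$.
\begin{itemize}
\item The basic invariants with $k\nmid e_i$ cut out the union of the
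$\xi$-eigenspaces of the group elements. In particular, $\xi$ is an eigenvalue
of some element only if $k$ divides some $e_i$.
\item The elements with a regular $\xi$-eigenvector form at most one conjugacy
class. Such an element has the eigenvalues $\xi^{1-e_i}$, and its centralizer
has order $\prod_{k\mid e_i}e_i$.
\end{itemize}
Let $\gamma\in W$ be a Coxeter element and $\zeta=e^{2\pi i/h}$. By \cite{Ko},
$\gamma$ has a regular $\zeta$-eigenvector $v$. The set
$\{f_1=\dots=f_{r-1}=0\}$ is the union of the lines $\C wv$, $w\in W$. The image
of $Wv$ in $V/W_\H$ has $\chi$ points. We call it the \emph{Coxeter fibre}.

\begin{lem}\label{lem:springer}
\begin{itemize}
\item[a)] The scalar $\zeta$ fixes no nonzero point of $V/W_\H$.
\item[b)] For $k\mid h$, the scalar $\zeta^{h/k}$ fixes at most
$\prod_{k\mid d_i}(d_i/k)$ points of the Coxeter fibre.
\end{itemize}
\end{lem}
\begin{proof}
Let $e_i$ be the degrees of $W_\H$. At a nonzero fixed point of $\zeta$ the
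invariants $f_1,\dots,f_{r-1}$ vanish, so some element of $W_\H$ has a regular
$\zeta$-eigenvector. Computing its eigenvalues in $W$ and in $W_\H$ shows that
the $e_i-1$ are, modulo $h$, a permutation of the $d_i-1$. As $0<d_i-1<h$, we get
$\sum(e_i-1)\geq\sum(d_i-1)$. Then $W_\H$ contains all reflections of $W$, which
is absurd.

For b) put $\sigma=\gamma^{h/k}$. The point $W_\H wv$ is fixed if and only if
$w\sigma w^{-1}\in W_\H$. The conjugates of $\sigma$ lying in $W_\H$ form at most
one $W_\H$-class. So the number of fixed points is either $0$ or
$\prod_{k\mid d_i}d_i/\prod_{k\mid e_i}e_i$. Both products have the same number
of factors, namely the dimension of the $\zeta^{h/k}$-eigenspace of $\sigma$.
\end{proof}

\subsection{Equivariant cohomology}
As $M$ has no odd cohomology, $\cO=H^*_\G(M)$ is a free module over
$\C[c_1,\dots,c_r]$, and $\cO/(c_1,\dots,c_r)=A$. Lift $R\to A$ to a graded
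homomorphism $\theta:R\to\cO$ defined over $\Q$. Nakayama's lemma and freeness
give a presentation
\begin{equation}\label{eq:pres}
\cO=R[c_1,\dots,c_r]/(F_1,\dots,F_r),\qquad F_i=f_i-\sum_jc_jg_{ij},
\end{equation}
where $g_{ij}\in R[c_1,\dots,c_r]$ is rational and homogeneous of degree
$d_i-d_j$. Put $\lambda_i=g_{ii}\in\Q$ and
\[
X=\operatorname{Spec}\cO\subset V/W_\H\times Y.
\]

Let $\T_v\subset\T$ be the smallest subtorus whose complexified Lie algebra
contains $v$. No nontrivial weight of $\T_v$ vanishes on $v$. Actions on compact
manifolds have finitely many orbit types \cite{Ma}, so the localization theorem
\cite{Hs,APu} applies. It says that restriction to $M^{\T_v}$, followed by
evaluation at $v$, is an isomorphism of ungraded algebras
\begin{equation}\label{eq:loc}
\psi:\cO/(c_1,\dots,c_{r-1},c_r-f_r(v))\longrightarrow H^*(M^{\T_v}).
\end{equation}

\subsection{Known results}
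Hauschild \cite{Ha86} treats $\H=\T$ by means of a definite quadratic relation
in $A$, which is not available for general $\H$. In \cite{Ha10} he shows that an
action on a K\"ahlerian $\G/\H$ is the standard one if and only if its
equivariant cohomology is Steenrod presentable for almost all primes. Theorem
\ref{thm:rational} gives transitivity on all these spaces other than
$\Spin(7)/\U(3)$, with no hypothesis on the action. Actions of $\SU(n)$ on
cohomology projective spaces are studied in \cite{Uc}, and cohomogeneity one
actions on cohomology quadrics in \cite{Ku}.

The view of \eqref{eq:pres} as a deformation of $A$ is taken from the work of
Puppe and Hauschild, see \cite{APu,Ha86}. The curve obtained by omitting the top
relation of $A$ was used in \cite{PP} to study derivations. Recently Lin
\cite{Li} used a related deformation, quantum cohomology, to study endomorphisms
of $A$ for Grassmannians.

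\section{Proof of theorem \ref{thm:fixed}}

The main point is the following lemma.

\begin{lem}\label{lem:top}
We have $\lambda_r\neq0$.
\end{lem}
\begin{proof}
Suppose $\lambda_r=0$ and put $N=M^{\T_v}$. By \eqref{eq:pres} the left side of
\eqref{eq:loc} is $A$. So $\psi:A\to H^*(N)$ is an isomorphism of local algebras,
and $N$ is connected.

Let $x_1,\dots,x_s$ be minimal homogeneous generators of $A$, of degrees
$\delta_j$. The relations among them have no linear terms and are generated in
degrees at most $h$. Since $A$ has finite dimension, a pure power of each $x_j$
occurs in one of the generating relations. Hence $\delta_j\leq h/2$. Write
\[
\psi(x_j)=\sum_{i=1}^{\delta_j}x_{j,i},\qquad x_{j,i}\in H^{2i}(N).
\]
The last term $x_{j,\delta_j}$ is the ordinary restriction of $x_j$ to $N$.

A representative $n\in N_\G(\T)$ of $\gamma$ normalizes $\T_v$, because $\gamma$
preserves $\C v$. So $n$ acts on $N$. The image of $\cO$ in
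$H^*(N)\otimes H^*(B\T_v)$ is invariant under $n$, and $x_{j,i}$ is the value at
$v$ of a polynomial of degree $\delta_j-i$. Therefore
\[
n^*x_{j,i}=\zeta^{\varepsilon(\delta_j-i)}x_{j,i},
\]
with a sign $\varepsilon$ independent of $i$ and $j$.

The $x_{j,i}$ span the space of indecomposables of $H^*(N)$. So all eigenvalues
of $n^*$ on this space have the form $\zeta^{\varepsilon k}$ with $0\leq k<h/2$.
But $n^*$ is a real operator, and its eigenvalues are closed under complex
conjugation. Hence only $k=0$ occurs, and $x_{j,i}$ is decomposable for
$i<\delta_j$.

It follows that the restriction $H^*(M)\to H^*(N)$ is onto. The two algebras
have the same dimension, so it is bijective and $N=M$. Thus $\T_v$ acts
trivially, and so does the simple group $\G$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:fixed}]
Fix $\kappa\in\C$ with $\kappa^h=\lambda_r$. The left side of \eqref{eq:loc} is
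\[
R/(f_1,\dots,f_{r-1},f_r-\lambda_rf_r(v)).
\]
As $\kappa v$ is regular, this is the algebra of functions on the $\chi$ points
$W_\H\kappa wv$. So $M^{\T_v}$ has $\chi$ components, all acyclic. By the
localization theorem, the fixed set of $\T$ in each of them is acyclic as well.

Let $P$ be the set of components of $M^\T$, and let $W_p\subset W$ be the
stabilizer of $p\in P$. Composing $\theta$ with restriction to a point of $p$
gives a rational graded homomorphism $\varphi_p:R\to S^{W_p}$. We also regard it
as a map $V\to V/W_\H$ commuting with scalars. We have just seen that
\begin{equation}\label{eq:bij}
p\longmapsto\kappa^{-1}\varphi_p(v)\quad\text{is a bijection from $P$ onto the
Coxeter fibre.}
\end{equation}
Since $\varphi_{\gamma p}(v)=\varphi_p(\gamma^{-1}v)=\zeta^{-1}\varphi_p(v)$, it
turns $\gamma$ into the map $W_\H wv\mapsto W_\H w\gamma^{-1}v$.
\end{proof}

In particular $\chi=\sum_{p\in P/W}[W:W_p]$, which takes the place of the Euler
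characteristic formula in \cite{Fr}. By lemma \ref{lem:springer}, $\gamma$ has no
fixed point in $P$. So $W_p\neq W$ for all $p$.

\section{The general procedure}

\subsection{A criterion for transitivity}
Restriction to $M^\T$ defines a map
\[
\nu:X'=\coprod_{p\in P/W}V/W_p\longrightarrow X
\]
over $Y$. A \emph{slice} is a subspace $\Sigma\subset Y$ defined by the vanishing
of some of the $c_i$ with $i<r$. We allow $\Sigma=Y$. Let $\tS$, $X_\Sigma$ and
$X'_\Sigma=\coprod\tS/W_p$ be the scheme-theoretic preimages of $\Sigma$ in $V$,
$X$ and $X'$.

\begin{lem}\label{lem:crit}
\begin{itemize}
\item[a)] The schemes $\tS$, $X_\Sigma$ and $X'_\Sigma$ are reduced, and
$\nu:X'_\Sigma\to X_\Sigma$ is finite and birational. So $X_\Sigma$ and
$X'_\Sigma$ have the same normalization, and it is \'etale over
$\Sigma\setminus\{\Delta=0\}$.
\item[b)] If $X_\Sigma$ is normal, the action is transitive.
\item[c)] If the action is not transitive, the isotropy group $\K$ of any point
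of $p\in P$ satisfies $W_\K\subset W_p$ and $\dim\H<\dim\K<\dim\G$.
\end{itemize}
\end{lem}
\begin{proof}
The three coordinate rings are finite free modules over $\C[\Sigma]$, and they
are \'etale over the point $\pi(v)\in\Sigma$. So they are reduced. By
\eqref{eq:bij}, $\nu$ is an isomorphism over $\pi(v)$, hence over a dense open
subset of $\Sigma$. Finally, $X'$ is \'etale over the complement of $\Delta=0$.
This proves a).

If $X_\Sigma$ is normal, then $X'_\Sigma=X_\Sigma$. By Nakayama's lemma the
injection $\cO\to\bigoplus_{p\in P/W}S^{W_p}$ is then onto. Degree zero shows that
$P$ is a single orbit, so $\cO=S^{W_p}$. Let $\K$ be the isotropy group of a point
of $p$; then $W_\K\subset W_p$. Restriction to its orbit is the map
\[
H^*(M)=S^{W_p}/(c_1,\dots,c_r)\longrightarrow
S^{W_\K}/(c_1,\dots,c_r)=H^*(\G/\K).
\]
Averaging over $W_p$ is a left inverse. So the top class survives, and the orbit
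is $M$.

For c), note that a proper orbit has smaller dimension than $M$, and that
$\K\neq\G$ because $W_p\neq W$.
\end{proof}

\emph{For the rest of the paper we assume that the action is not transitive.}
Then no $X_\Sigma$ is normal. Moreover, $\H$ does not have the largest dimension
among the proper subgroups of maximal rank.

\subsection{Slices}
Put $\Sigma_j=\{c_1=\dots=c_j=0\}$ and $Z_j=\pi^{-1}(\Sigma_j)\subset V$. The curve
$C=Z_{r-1}/W_\H$ is the union of the $\C^*$-orbits through the Coxeter fibre,
together with the origin.

\begin{lem}\label{lem:shape}
Suppose that $d_j<d_{j+1}<\dots<d_r$, with $d_0=0$, and that $\lambda_i\neq0$ for
$i>j+1$. Then
\[
X_{\Sigma_j}\cong
\begin{cases}Z_j/W_\H&\text{if }\lambda_{j+1}\neq0,\\
(Z_{j+1}/W_\H)\times\A^1&\text{if }\lambda_{j+1}=0,\end{cases}
\]
where $\A^1$ has the coordinate $c_{j+1}$. In particular, if $Z_j$ is normal, then
$\lambda_{j+1}=0$ and $Z_{j+1}/W_\H$ is not normal.
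\end{lem}
\begin{proof}
Over $\Sigma_j$ we have $F_i=f_i$ for $i\leq j$ and
$F_{j+1}=f_{j+1}-\lambda_{j+1}c_{j+1}$. The remaining equations can be solved
successively for $c_{j+2},\dots,c_r$. A finite quotient of a normal variety is
normal.
\end{proof}

The next lemma supplies normal slices. Note that a normal cone is irreducible.

\begin{lem}\label{lem:normal}
\begin{itemize}
\item[a)] Let $k\leq n-2$, and let $z_l=t_l$ for all $l$ or $z_l=t_l^2$ for all
$l$. The power sums $\sum_lz_l^j$, $1\leq j\leq k$, define a normal variety in
$\C^n$. Their differentials are independent at each of its nonzero points.
\item[b)] If $\Delta|_\Sigma$ is squarefree, then $\tS$ is normal.
\end{itemize}
\end{lem}
\begin{proof}
Both varieties are complete intersections. By Serre's criterion it suffices to
show that they are smooth in codimension one.

In a), the $z_l$ take more than $k$ distinct nonzero values at any nonzero point
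of the variety. Otherwise the equations would contradict the nonvanishing of a
Vandermonde determinant. A second Vandermonde determinant now shows that the
differentials are independent.

In b), it suffices to consider $u\in\tS$ over a zero of $\Delta|_\Sigma$ at which
$d(\Delta|_\Sigma)\neq0$. There the hypersurface $\Delta=0$ is smooth. So the
stabilizer $W_u$ has order two, since the discriminant of a reflection group of
higher rank has no linear term. Locally $\pi$ is $(z_1,z_2,\dots)\mapsto
(z_1^2,z_2,\dots)$, and $\Sigma$ is transverse to the branch locus. Hence $\tS$ is
smooth at $u$.
\end{proof}

For each group we will now choose a slice with $\tS$ normal, or with normal
components. Lemma \ref{lem:shape} then describes $X_\Sigma$ in terms of $\H$, while
lemma \ref{lem:crit} describes its normalization in terms of the groups $W_p$. We
compare the two descriptions.

\subsection{Groups of rank at most two}
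For $r=1$, lemmas \ref{lem:top} and \ref{lem:shape} give $X\cong V/W_\H$, which is
normal. Let $r=2$. As $Z_0=V$ is normal, we have $\lambda_1=0$, and $C$ is not
normal. If $\H\neq\T$, then $f_1$ is one of two polynomial generators of $R$, so
$C$ is a line. If $\H=\T$, then $\varphi_p$ is a real linear map with
$f_1\circ\varphi_p=0$. Since $f_1$ is definite, $\varphi_p=0$, contrary to
\eqref{eq:bij}. So theorem \ref{thm:rational} holds for $r\leq2$.

\section{$\G=\SU(n)$, $\Spin(2n+1)$, $\Sp(n)$, rank at least three}\label{sec:abc}

We claim that $(\G,\H)$ is one of the pairs listed in theorem
\ref{thm:rational}.

In the standard coordinates $t_1,\dots,t_n$ we may take
$v=(1,\zeta,\dots,\zeta^{n-1})$. Put $z_l=t_l$ for $\SU(n)$ and $z_l=t_l^2$
otherwise, and let $\omega=e^{2\pi i/n}$. As $u$ runs through $Wv$, the tuple
$(z_l(u))$ runs through all orderings of the $n$-th roots of unity. The surface
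$Z_{r-2}$ is normal by lemma \ref{lem:normal}. Hence $\lambda_{r-1}=0$,
$X_{\Sigma_{r-2}}=C\times\A^1$, and $C$ is not normal.

\subsection{The groups $W_p$}
For $u\in Wv$ let $e(u)$ be the order of the group of scalars fixing
$W_\H u\in C$. By lemma \ref{lem:springer} it is a proper divisor of $h$.

\begin{lem}\label{lem:Wp}
Let $u$ correspond to $p$ under \eqref{eq:bij}. For $\SU(n)$ we have $e(u)=1$, and
$W_p$ is conjugate to $S_{n-1}$. For the other groups $e(u)$ is $1$, $2$ or $n$,
and $W_p$ is conjugate to the Weyl group of type $B_{n-1}$, $B_1\times B_{n-1}$ or
$D_n$, respectively. If $e(u)\leq2$, there is an $h$-th root of unity $\xi$ such
that
\begin{equation}\label{eq:rat}
\kappa^ka(u)\in\Q\,\xi^k\qquad\text{for all $k$ and all rational $a\in R_k$.}
\end{equation}
\end{lem}
\begin{proof}
The normalization of the component of $C$ through $W_\H u$ is a line, with a
coordinate $y$ of degree $e(u)$. As $Z_{r-2}/W_p$ is normal and irreducible,
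lemma \ref{lem:crit} gives
\[
S^{W_p}/(c_1,\dots,c_{r-2})=\C[y,c_{r-1}],
\]
and $\varphi_p$ maps $R$ into $\C[y]$. So $S^{W_p}$ is a polynomial ring with
degrees $d_1,\dots,d_{r-1},e(u)$. By the theorem of Shephard and Todd, $W_p$ is a
reflection group. The groups in the statement are the only proper reflection
subgroups of $W$ having $d_{r-1}$ as a degree.

If $e(u)\leq2$, then $y$ is a multiple of $t_l^{e(u)}$ for some $l$. Hence
$\varphi_p(a)\equiv qt_l^k$ modulo $(c_1,\dots,c_{r-2})$, where $q$ is rational
because $\varphi_p(a)$ is. Evaluate at $v$ and put $\xi=t_l(v)$.
\end{proof}

If a rational $a\in R$ of degree one or two is nonzero at $u$, then $e(u)\leq2$.
Since $\kappa^h\in\Q$, \eqref{eq:rat} has the following consequences for such $a$
and $u$.
\begin{itemize}
\item[(i)] $a(u)^h\in\Q$.
\item[(ii)] $|a(u')/a(u)|\in\Q$ for all $u'\in Wv$.
\item[(iii)] $a'(u)/a(u)^m\in\Q$ for all rational $a'\in R$ of degree $m\deg a$.
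\end{itemize}
We will combine (i) with an elementary fact.

\begin{lem}\label{lem:arc}
Let $\eta=e^{2\pi i/N}$ and $2\leq k\leq N-2$. If some power of
$\sigma=1+\eta+\dots+\eta^{k-1}$ is rational, then $N=4$ or $N=6$.
\end{lem}
\begin{proof}
All Galois conjugates of $\sigma$ have the modulus of $\sigma$. A sum of $k$
distinct $N$-th roots of unity has maximal modulus exactly when the roots are
consecutive. So for every unit $j$ of $\Z/N$, the set $I=\{0,j,\dots,(k-1)j\}$ is
an arc. It shares $k-1$ elements with $I+j$. For an arc with $2\leq k\leq N-2$
elements this forces $j=\pm1$. So $\Z/N$ has only two units.
\end{proof}

\subsection{The sizes of the blocks}
If $\H$ had two blocks of size one, (iii) would make $z_l/z_{l'}=\omega$ rational.
This is false, as $n\geq3$.

Suppose $\H$ has a block $I$ of size $k$ with $2\leq k\leq n-2$, and put
$a=\sum_{l\in I}z_l$. By (i) and lemma \ref{lem:arc}, $n$ is $4$ or $6$. Let $n=6$.
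If $k$ is $2$ or $4$, then $|a|$ takes the values $\sqrt3$ and $1$, contrary to
(ii). If $k=3$, let the $z_l$, $l\in I$, be $1,\omega,\omega^3$, and put
$a'=\sum_{l\in I}z_l^2$. Then $a'/a^2=(2+\omega^2)/\omega^2$ is not real, contrary
to (iii).

So the sizes of the blocks are $(n)$, $(1,n-1)$ or $(2,2)$.

\subsection{$\G=\SU(n)$}
The case $(n)$ means $\H=\G$. For $(1,n-1)$ the curve $C$ is a line. For $(2,2)$
the point $u=(1,-1,i,-i)$ has $e(u)$ even, contrary to lemma \ref{lem:Wp}. So no
case is left.

\subsection{$\G=\Spin(2n+1)$ and $\G=\Sp(n)$}
We go through the types of the blocks.
\begin{itemize}
\item \emph{There is a block $\U(k)$ with $k\geq2$.} Let $a$ be the sum of its
coordinates $t_l$. By (i) and lemma \ref{lem:arc} with $N=2n$, we have $n=3$. For
$k=2$ we have $|1+\zeta|=\sqrt3$ and $|1+\zeta^2|=1$, contrary to (ii). So
$\H=\U(3)$, which for $\Spin(7)$ is on the list.

Let $\G=\Sp(3)$. The point $u=(1,\zeta^2,\zeta^4)$ has $e(u)=3$, so $W_p$ has type
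$D_3$. An isotropy group $\K$ at a point of $p$ then has no long roots, and $\K_0$
is a product of unitary groups. Hence $\dim\K\leq\dim\H$, contrary to lemma
\ref{lem:crit}.

\item \emph{The sizes are $(2,2)$, with no block $\U(2)$.} A block $\SO(4)$ gives
the invariants $t_1t_2$ and $t_1^2+t_2^2$. Their ratio at $(t_1,t_2)=(1,\zeta)$ is
$\sqrt2$, contrary to (iii). This leaves $\Sp(2)\Sp(2)\subset\Sp(4)$. The point
with $z=(1,-1,i,-i)$ has $e(u)=4$, so $W_p$ has type $D_4$. As before $\K_0$ is a
product of unitary groups, and $\dim\K\leq16<\dim\H$.

\item \emph{There is a block $\SO(2n)$, $\SO(2n-1)$ or $\Sp(n-1)$.} Then
$f_1,\dots,f_{r-1}$ belong to a system of polynomial generators of $R$. So $C$ is
a line, which is excluded.

\item \emph{There is a block $\SO(2n-2)$.} The other block is $\SO(2)$ or
$\SO(3)$. In the first case $t_1$ and $t_2\cdots t_n$ lie in $R$, and
$t_2\cdots t_n/t_1^{n-1}$ takes the value $i^{n-1}$ at $v$. By (iii), $n$ is odd.
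\end{itemize}
This proves the claim.

\section{$\G=\Spin(2n)$, $n\geq5$}\label{sec:D}

We claim that no case occurs. The basic invariants are $s_k=\sum t_l^{2k}$ for
$k\leq n-1$, and $\Pf=t_1\cdots t_n$. We have $f_{r-1}=s_{n-2}$ and $f_r=s_{n-1}$.
For $\Sigma=\Sigma_{r-2}$,
\[
\tS=\{s_1=\dots=s_{n-3}=\Pf=0\}=\bigcup_{l=1}^n\tS_l,\qquad
\tS_l=\tS\cap\{t_l=0\}.
\]
Each $\tS_l$ is normal by lemma \ref{lem:normal}. For a subgroup $U\subset W$ let
$U_l$ be the stabilizer of the hyperplane $t_l=0$. It acts faithfully on this
hyperplane, as a subgroup of $W(B_{n-1})$. The components of $\tS/U$ correspond
to the orbits of $U$ on the indices, and their normalizations are the
$\tS_l/U_l$.

\subsection{The case $\lambda_{r-1}=0$}
Here $X_\Sigma=C\times\A^1$. As in lemma \ref{lem:Wp}, each $(W_p)_l$ is a proper
reflection subgroup of $W(B_{n-1})$ with $2n-4$ among its degrees. So it contains
a group of type $B_{n-2}$ or $D_{n-1}$.

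Hence for every $l$ there is a set $I_l$ of at least $n-2$ indices, with
$l\notin I_l$, such that $W_p$ contains the reflections in $t_a\pm t_b$ for all
$a\neq b$ in $I_l$. For $l'\in I_l$ the sets $I_l$ and $I_{l'}$ meet and are
distinct. So $W_p$ contains a group $W(D_{n-1})$, omitting an index $m$, say. As
$W_p\neq W$, it preserves the index $m$. As $(W_p)_m\neq W(B_{n-1})$, it equals
$W(D_{n-1})$.

Thus every $W$-orbit in $P$ is isomorphic to the set of the $2n$ vectors
$\pm\epsilon_l$, where $\epsilon_l$ is the standard basis. The element $\gamma^2$
fixes two of these vectors. By lemma \ref{lem:springer} with $k=n-1$, it fixes at
most two points of $P$. So $\chi=2n$ and $\H=\SO(2)\SO(2n-2)$. This is the largest
proper subgroup of maximal rank, a contradiction.

\subsection{The case $\lambda_{r-1}\neq0$}\label{subsec:Dnon}
Here $X_\Sigma\cong\tS/W_\H$. Let $F_\Pf$ be the relation in \eqref{eq:pres} that
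belongs to $\Pf$. We first show that no $c_j$ occurs in $F_\Pf$ with a nonzero
constant coefficient.

Suppose one does. Let $\hat X\subset V\times Y$ be the complete intersection
defined by $F_1,\dots,F_r$, so that $X=\hat X/W_\H$. Consider a nonzero point
$(u,y)\in\hat X$ with $y\in\Sigma$; then $0\neq u\in\tS$. Take a linear relation
among the $dF_i$ at this point. The coefficients of $dc_r$ and $dc_{r-1}$ show
that it involves neither $F_r$ nor $F_{r-1}$. The $V$-components of the other
$dF_i$ are $ds_1,\dots,ds_{n-3}$ and $d\Pf$, and the $ds_k$ are independent by
lemma \ref{lem:normal}.
\begin{itemize}
\item If only one coordinate $t_l$ of $u$ vanishes, then $d\Pf$ is a nonzero
multiple of $dt_l$, which occurs in no $ds_k$.
\item If more coordinates vanish, then $d\Pf=0$, while $dF_\Pf\neq0$ by
assumption.
\end{itemize}
In both cases the relation is trivial. So the singular locus of $\hat X$ is a cone
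that meets $c_1=\dots=c_{r-2}=0$ only in the origin. It therefore has codimension
at least two. Then $\hat X$ and $X$ are normal, a contradiction.

It follows that for all $p$
\begin{equation}\label{eq:pf}
\varphi_p(\Pf)\in\mathfrak a:=(s_k\mid 2k<n)\subset S.
\end{equation}
The following lemma finishes this case. We include $n=4$ for use in the next
section.

\begin{lem}\label{lem:D}
Let $n\geq4$ and $\Sigma=\{s_1=\dots=s_{n-3}=\Pf=0\}$. It is impossible that
\eqref{eq:pf} holds and that the projection to $V/W_\H$ identifies $X_\Sigma$ with
$\tS/W_\H$.
\end{lem}
\begin{proof}
Let $n_i$ be the sizes of the blocks of $\H$, and let $\tau_i\in R$ be the product
of the coordinates in block $i$. Then $\Pf=\prod\tau_i$. The component $\Xi_i$ of
$\tS/W_\H$ belonging to block $i$ is cut out by $\tau_i,s_1,\dots,s_{n-3}$. For $l$
in this block, $R/(\tau_i)$ is the ring of invariants of $(W_\H)_l$ on the
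hyperplane $t_l=0$. Hence $\Xi_i=\tS_l/(W_\H)_l$ is normal. Since $X_\Sigma$ is
not normal, there are at least two blocks.

Fix $p$. The ideal $\mathfrak a$ is prime by lemma \ref{lem:normal}, so it contains
some $\varphi_p(\tau_i)$. It vanishes on $\tS$, so $\varphi_p$ maps $\tS$ into
$\Xi_i$. By lemma \ref{lem:crit}, $\tS/W_p\cong\Xi_i$, and every $i$ arises from
some $p$.

Let $a\neq b$. Choose $u\in\tS$ with $t_a=t_b=0$ whose other coordinates form a
Coxeter eigenvector of $B_{n-2}$. The branches of $\tS$ at $u$ are $\tS_a$ and
$\tS_b$. As $\tS/W_p$ is normal, some element of $W_p$ fixes $u$ and exchanges
them. Such an element is the reflection in $t_a+t_b$ or in $t_a-t_b$. So the
reflections in $W_p\neq W$ generate a group which, up to sign changes of the
coordinates, is $S_n$. Then $W_p$ is $S_n$ or $S_n\times\{\pm1\}$. In either case
$(W_p)_l$ contains $\binom{n-1}2$ reflections, and its order is $(n-1)!$ or
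$2(n-1)!$.

The graded isomorphism $\tS/W_p\cong\Xi_i$ shows that $(W_p)_l$ and $(W_\H)_l$,
for $l$ in block $i$, have the same Molien series. So they have the same order and
the same number of reflections. With $N$ the number of reflections in $W_\H$,
this means
\[
N-(n_i-1)=\binom{n-1}{2},\qquad |W_\H|/n_i\in\{(n-1)!,\ 2(n-1)!\}
\]
for all $i$. So all blocks have the same size $m\leq n/2$. Now $N\leq n(m-1)$, with
equality for $m\geq2$ only if all blocks are $\SO(2m)$. The first equation
therefore gives $n=2m$ and $\H=\SO(2m)\SO(2m)$. Then $|W_\H|=(2^{m-1}m!)^2$, and the
second condition says that $\binom{2m}{m}$ is a power of two. This is false for
$m\geq2$, because $\binom{2m}m>2m$, while the powers of two dividing
$\binom{2m}m$ are at most $2m$.
\end{proof}

\section{$\G=\Spin(8)$}

Again we claim that no case occurs. The degrees are $2,4,4,6$. Let $I$ be the
two-dimensional space of rational quartic invariants modulo $f_1^2$. Over
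$\Sigma_1$ the relation $F_4$ can be solved for $c_4$. The two quartic relations
read $f=\Lambda(f)$ for $f\in I$, where $\Lambda$ is an endomorphism of $I$ and the
right side is regarded as a function on $Y$. We divide cases by the rank of
$\Lambda$.
\begin{itemize}
\item \emph{Rank two.} Then $X_{\Sigma_1}\cong Z_1/W_\H$ is normal.

\item \emph{Rank zero.} Then $X_{\Sigma_1}=C\times\A^2$. As in lemma \ref{lem:Wp},
$W_p$ is a proper reflection subgroup with two degrees equal to $4$. But the
proper reflection subgroups have the types $A_1^k$, $A_2$ and $A_3$.

\item \emph{Rank one.} Let $f$ span the kernel. Then
$X_{\Sigma_1}=(\{f_1=f=0\}/W_\H)\times\A^1$, so $\{f_1=f=0\}$ is not normal. Write
$\sigma_k$ for the elementary symmetric functions of the $t_l^2$, and suppose
$f=\sigma_2-a\Pf$ with $a\in\Q$. On $f_1=f=0$, the function $\Delta$ is the
discriminant of $x^4+a\Pf\,x^2-\sigma_3x+\Pf^2$, namely
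\[
-27\sigma_3^4+4a(36-a^2)\Pf^3\sigma_3^2+16(a^2-4)^2\Pf^6.
\]
As a quadratic form in $\sigma_3^2$ and $\Pf^3$, this has the discriminant
$16(a^2+12)^3\neq0$. It is thus squarefree unless $a=\pm2$. By lemma
\ref{lem:normal}, $f$ is proportional to $\Pf$ or to $\sigma_2\pm2\Pf$.

Triality permutes these three lines of $I$. Replacing $\H$ by its image under
triality, we may assume $f=\Pf$. Then \eqref{eq:pf} holds. Composing the action
with triality, we may also assume that the image of $\Lambda$ is not spanned by
$\Pf$. Over the slice $s_1=\Pf=0$ the other quartic relation can then be solved
for the remaining quartic coordinate. So $X_\Sigma\cong\tS/W_\H$, contrary to lemma
\ref{lem:D}.
\end{itemize}

\section{$\G=\E_6$, $\E_7$, $\E_8$}

No case occurs for these groups either. The next lemma will also be used for
$\F_4$.

\begin{lem}\label{lem:exc}
Let $\G$ be $\F_4$, $\E_6$, $\E_7$ or $\E_8$ and $j=r-1$, or let $\G$ be $\E_6$ or
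$\E_8$ and $j=r-2$. Suppose $\lambda_j=0$ and $\lambda_i\neq0$ for $i>j$. Then the
normalization of each component of $Z_j/W_\H$ is an affine space with coordinates
of degrees $d_i-d_j$, $i>j$. In particular, $A$ vanishes in all degrees outside the
semigroup generated by these numbers.
\end{lem}
\begin{proof}
We have $X_{\Sigma_{j-1}}=(Z_j/W_\H)\times\A^1$. Let $B$ be the ring of the
normalization of a component of $Z_j/W_\H$, and $\mathfrak m$ its graded maximal
ideal. Since $2d_j>h$, the point $(\mathfrak m,1)$ of
$\operatorname{Spec}B\times\A^1$ lies over the $c_j$-axis of $Y$. The nonzero points
of this axis come from regular vectors, see table \ref{tab:exc}. So by lemma
\ref{lem:crit} the map to $\Sigma_{j-1}$ is \'etale at this point.

Hence $B$ is a polynomial ring, and the functions $c_i$, $i>j$, restricted to
$c_j=1$, give a basis of $\mathfrak m/\mathfrak m^2$. By \eqref{eq:pres} we have
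$\lambda_ic_i\equiv f_i-g_{ij}$ modulo $\mathfrak m^2$, where $g_{ij}$ has degree
$d_i-d_j$. If $B$ had a generator of degree $d_i$ with $i>j$, then a nonzero point
of $V/W_\H$ would be fixed by the $d_i$-th roots of unity. So $d_i$ would divide a
degree of $W_\H$, which table \ref{tab:exc} excludes. Thus the $g_{ij}$ generate
$B$.

The last claim holds because $A$ is a quotient of the reduced ring
$\C[Z_j/W_\H]$.
\end{proof}

Note that $A_1\neq0$ if $\H$ is not semisimple, and $A_2\neq0$ if $\H$ has two
simple factors. The simple subgroups of maximal rank are of type $A_7$ in $\E_7$,
and of types $A_8$ and $D_8$ in $\E_8$. For the types $A_7$ and $A_8$ the algebra
$A$ is nonzero in degree $3$. For $D_8$ it is nonzero in degrees $4$ and $6$.

For $j=r-1$, the semigroup in lemma \ref{lem:exc} is generated by $3$, $4$ and $6$
for $\E_6$, $\E_7$ and $\E_8$, respectively. Each possibility for $\H$ contradicts
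this. So $\lambda_{r-1}\neq0$.

\subsection{$\G=\E_7$}
The only monomials of degree $126$ on $\Sigma_{r-2}$ are $c_r^7$ and $c_{r-1}^9$.
Both occur in $\Delta$, since both axes come from regular vectors. So $\Delta$ is
squarefree on this slice, and $Z_{r-2}$ is normal. This contradicts lemma
\ref{lem:shape}.

\subsection{$\G=\E_6$ and $\G=\E_8$}
Put $k=4$ for $\E_6$ and $k=5$ for $\E_8$. By \cite{Ar,Sl}, there is a graded
isomorphism from $Y$ to the base of the miniversal deformation of $x^3+z^k$ which
takes $\Delta=0$ to the set of singular fibres. The slice $\Sigma_{r-3}$
corresponds to the family
\[
x^3+ax+z^k+bz+c.
\]
For generic $(a,b)$ the fibre is singular for $2(k-1)=r$ distinct values of $c$. As
$\Delta$ has degree $rh$ and contains $c^r$, it is squarefree on this slice. So
$Z_{r-3}$ is normal, and $\lambda_{r-2}=0$. We apply lemma \ref{lem:exc} with
$j=r-2$.

For $\E_8$ the degrees of the coordinates are $4$ and $10$. So $A$ vanishes in
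degrees $1$, $2$, $3$ and $6$, which we have seen to be impossible.

For $\E_6$ they are $1$ and $4$. Each component of $Z_{r-2}/W_\H$ then has degree
$9\cdot12/4=27$ over $\Sigma_{r-2}$, so there are $\chi/27$ components. In each of
them consider the axis of the coordinate of degree $4$. The invariant $f_{r-1}$, of
degree $9$, vanishes on it. So the axis contains three points of the Coxeter fibre,
and they are fixed by the scalar $i$. Lemma \ref{lem:springer} gives
$\chi/9\leq6$. The only proper subgroups with $\chi\leq54$ have the types $D_5T^1$
and $A_5A_1$, with $\chi=27$ and $36$. As $27\mid\chi$, the group $\H$ has type
$D_5T^1$. This is the largest proper subgroup of maximal rank, a contradiction.

\section{$\G=\F_4$}

We claim once more that no case occurs. The degrees are $2,6,8,12$.

\subsection{The case $\lambda_3=0$}
By lemma \ref{lem:exc}, $A$ vanishes in degrees $1$ and $2$, so $\H$ is simple. As
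$\Spin(9)$ is the largest proper subgroup of maximal rank, $\H=\Spin(8)$. Then
$R=\C[f_1,f_2,a,b]$, with real quartics $a,b$ on which $W/W_\H=S_3$ acts by its
reflection representation. We may take $f_3\equiv a^2+b^2$ modulo $(f_1,f_2)$.

By lemma \ref{lem:crit}, an isotropy group $\K\supset\T$ has $\K_0=\Spin(9)$. The
quartic invariants of its Weyl group are one-dimensional modulo $f_1^2$. So the
values of $a$ and $b$ at $\varphi_p(v)$ are real multiples of one complex number.
Since $a^2+b^2$ vanishes there, both values are zero. Then $\varphi_p(v)=0$,
contrary to \eqref{eq:bij}.

\subsection{The surface $Z_2$}
Identify $\mathfrak t$ with the quaternions, so that the short roots are the Hurwitz
units. Let $J$ be the left or right multiplication by one of $\pm i,\pm j,\pm k$.
These twelve complex structures lie in $W$. The invariants $f_1$ and $f_2$ vanish on
the plane $E_J=\{u\in V\mid Ju=\sqrt{-1}\,u\}$. As $Z_2$ has degree $12$, it is the
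union of the twelve planes $E_J$.

The root system contains $18$ subsystems of type $B_2$, and each root lies in three
of them. Two orthogonal roots of equal length span such a subsystem. Call a subgroup
$U\subset W$ \emph{large} if it contains a reflection from each of the $18$.

\begin{lem}\label{lem:large}
The surface $Z_2/U$ is normal if and only if $U$ is large. If $U$ is large, then
$\dim S_2^U\leq2$.
\end{lem}
\begin{proof}
The surface is Cohen--Macaulay, and $Z_2$ is smooth at its regular points. Suppose a
root $\alpha$ vanishes at $0\neq u\in E_J$. Then so does $J\alpha$. Since $u$ is
isotropic, $W_u$ is the group of type $B_2$ belonging to the plane $\Pi$ spanned by
$\alpha$ and $J\alpha$. Every plane $\Pi$ of type $B_2$ arises in this way, because
$\Pi^\perp$ has type $B_2$ as well.

Exactly two of the planes $E_J$ pass through $u$, corresponding to the two complex
structures on $\Pi$. Near $u$, the surface $Z_2$ is the product of a line with the
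pair of isotropic lines in $\Pi\otimes\C$. The reflections in $W_u$ exchange these
two lines, and the rotations preserve them. So the quotient is normal at $u$ exactly
when $U\cap W_u$ contains a reflection. This proves the first claim.

A reflection subgroup with at least three independent quadratic invariants has at
least three irreducible summands in $V$. So it has at most six reflections, and
exactly six only for the type $B_2A_1A_1$. A large group has at least $18/3=6$
reflections. If it has exactly six, no two of them lie in a common $B_2$. Applying
this to the subgroup generated by the reflections of $U$ proves the second claim.
\end{proof}

\subsection{The case $\lambda_3\neq0$}
The quadric $Z_1$ is normal. So $\lambda_2=0$,
$X_{\Sigma_1}=(Z_2/W_\H)\times\A^1$, and $W_\H$ is not large. By lemma
\ref{lem:crit}, the $W$-orbits in $P$ correspond to the $W_\H$-orbits of the planes
$E_J$. Moreover $S^{W_p}/(c_1)=B[c_2]$, where $B$ is the normalization of the
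corresponding component of $Z_2/W_\H$. So $Z_2/W_p=\operatorname{Spec}B$ is normal,
and $\dim S_2^{W_p}\leq2$ by lemma \ref{lem:large}.

Let $D$ be the space of real traceless $W_\H$-invariant quadratic forms. For each $J$
and the corresponding $p$, the forms $q\in D$ with $\varphi_p(q)\in(f_1)$ make up a
subspace of codimension at most one. They vanish on $E_J$. Being real, they are
therefore $J$-invariant. For the left multiplications by $i$, $j$ and $k$, the spaces
of $J$-invariant traceless forms are independent. Hence $3(\dim D-1)\leq\dim D$, that
is, $\dim D\leq1$.

So $W_\H$ has at most two irreducible summands in $V$, and $\H$ has one of the types
\[
A_3T^1,\quad B_3T^1,\quad C_3T^1,\quad A_3\tilde A_1,\quad A_2\tilde A_2,\quad
C_3A_1,\quad D_4,\quad B_4,
\]
where a tilde indicates short roots. All but the first are large, as we now check.
The six reflections of $A_2\tilde A_2$ lie pairwise in no common $B_2$, so they meet
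all $18$ subsystems. The system $A_3$ consists of the long roots in the span of
$i,j,k$. It misses only the three subsystems in the planes spanned by $1$ and one of
$i,j,k$. These are met by $B_3$, $A_3\tilde A_1$, $D_4$ and $B_4$. The types $C_3$ and
$C_3A_1$ follow from $B_3$ by exchanging long and short roots.

It remains to consider $A_3T^1$. Here $W_\H$ contains the conjugations by Hurwitz
units, which permute $\pm i,\pm j,\pm k$ transitively. A reflection exchanges left
and right multiplications. So $W_\H$ is transitive on the twelve planes, $P$ is a
single orbit, and $|W_p|=|W_\H|=24$. By lemma \ref{lem:crit}, $W_p$ contains the Weyl
group of a subgroup with more than six positive roots. All such Weyl groups in $\F_4$
have order at least $48$, a contradiction.

Together with the examples in appendix \ref{app:result}, this completes the proof of
theorem \ref{thm:rational}.

\section{Proof of theorem \ref{thm:main}}

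Now let $M$ be homeomorphic to $\G/\H$, and let the action be locally smooth,
nontrivial and not transitive. Then $\G=\Spin(2n+1)$, the group $\H$ is as in theorem
\ref{thm:rational}, and lemma \ref{lem:Wp} applies.

\subsection{$\H=\SO(k)\SO(2n-2)$, $k=2,3$}
The invariant $t_1^2$, and for $k=2$ also $t_1$, vanishes nowhere on the Coxeter
fibre. So up to conjugacy every $W_p$ lies in $W(B_1\times B_{n-1})$, and for $k=2$
in $W(B_{n-1})$. Let $\K\supset\T$ be an isotropy group. Then $\K_0$ lies in
$\SO(2)\SO(2n-1)$, or else $k=3$ and $\K_0$ lies in a conjugate of $\H$. Since
$\dim\K>\dim\H$, we get $\K_0=\SO(2)\SO(2n-1)$.

The slice representation of $\K$ has dimension $\dim\K-\dim\H\leq2n-2$. So the factor
$\L=\SO(2n-1)$ acts trivially on it. It follows that the principal isotropy group,
and hence every isotropy group, contains a conjugate of $\L$. The connected groups
containing $\L$ are $\L$, $\K_0$, the conjugates of $\SO(2n)$ that contain it, and
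$\G$. The last two kinds have maximal rank and were just excluded. So each isotropy
group contains exactly one conjugate of $\L$.

Assigning to a point the plane fixed by this conjugate defines an equivariant map
from $M$ to the Grassmannian of two-planes in $\R^{2n+1}$. It is continuous, as one
sees in linear tubes. As $M$ is simply connected, it lifts to an equivariant map
$\rho:M\to Q=\G/\K_0$. Hence $\K=\K_0$, and we can choose the lift so that
$\rho\circ\iota=\mathrm{id}$ for the inclusion $\iota:Q\to M$ of the orbit. Let
$x\in H^2(Q;\Z)\cong\Z$ be the Euler class of the tautological plane bundle. It is a
generator, and $\iota^*\rho^*x=x$.

For $k=3$ this contradicts $H^2(M;\Q)=0$. For $k=2$, the group $H^2(M;\Z)$ is
generated by the Euler class $y$ of the tautological plane bundle $L$ of $\G/\H$.
Therefore $\iota^*y=\pm x$. The tangent bundle of $\G/\H$ is
$(L\otimes E)\oplus L\oplus E$, where $E$ has rank $2n-2$ and $L\oplus E$ is stably
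trivial. So $p_1(M)=(2n-4)y^2$, and similarly $p_1(Q)=(2n-3)x^2$.

Since $\L$ acts trivially on the slice, the normal bundle of $Q$ is a sum of line
bundles. Those of real rank two have Euler classes $a_ix$, and the others are trivial.
Rational Pontryagin classes are topological invariants \cite{No}. Restricting $p_1(M)$
to a linear tube around $Q$ thus gives
\[
2n-4=2n-3+\sum a_i^2,
\]
which is impossible.

\subsection{$\G=\Spin(7)$, $\H=\U(3)$}
The points $(1,\zeta,\zeta^2)$ and $(1,\zeta^2,\zeta^4)$ have $e=1$ and $e=3$. They
give groups $W_p$ of types $B_2$ and $D_3$. The corresponding isotropy groups have
dimension greater than $9$. So they are $\K_-=\SO(2)\SO(5)$ and $\K_+=\SO(6)$; they
are connected because their groups $W_\K$ lie in $W_p$.

The slice representation of $\K_+$ has dimension $6$. It is nontrivial, since
otherwise $\K_-$ would contain a conjugate of $\K_+$. So it is the vector
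representation. The action therefore has cohomogeneity one, with group diagram
\[
\SO(5)\subset\SO(2)\SO(5),\ \SO(6).
\]
Here $\K_-$ is the identity component of the normalizer of $\SO(5)$, and it permutes
the possible groups $\K_+$ transitively. So the diagram determines the action, see
\cite[1.2]{Fr}. It is the diagram of $\SO(7)$ acting on the oriented two-planes in
$\R^7\oplus\R$. \qed

\appendix
\section{Appendix}
\subsection{The exceptional actions}\label{app:result}
We give a nontrivial, intransitive smooth action for each pair in theorem
\ref{thm:rational}. Let $Q$ be the Grassmannian of oriented two-planes in
$\R^{2n+1}$ and $L$ its tautological bundle. Then $H^*(Q;\Q)=\Q[x]/(x^{2n})$. For
$\H=\SO(k)\SO(2n-2)$ we have
\[
H^*(\G/\H;\Q)=
\begin{cases}
\Q[y,e]/(y^{2n},\ e^2-(-y^2)^{n-1})&k=2,\\
\Q[q,e]/(q^n,\ e^2-(-q)^{n-1})&k=3.
\end{cases}
\]
\begin{itemize}
\item $k=2$, $n$ odd. The unit sphere bundle of $L^{\oplus(n-1)}\oplus\R$ over $Q$ has
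the cohomology ring $\Q[x,e]/(x^{2n},e^2-x^{2n-2})$. So it is a rational copy of
$\G/\H$, and $\G$ preserves the fibre coordinate in $\R$.

\item $k=3$. Over the unoriented Grassmannian take $n-2$ copies of the tautological
bundle, and add the trivial or the determinant line bundle so that the sum is not
orientable. The unit sphere bundle of the sum is an orientable manifold with an
intransitive action. Its double cover has the cohomology ring
$\Q[x,e']/(x^{2n},e'^2-x^{2n-4})$, and the deck transformation changes the signs of
$x$ and $e'$. The invariants are generated by $q=-x^2$ and $e=xe'$, as required.

\item $\H=\U(3)$. Through the spin representation, $\Spin(7)$ acts transitively on the
oriented two-planes in $\R^8$, with isotropy group $\U(3)$. Through the representation
$\R^7\oplus\R$ it acts on the same manifold with cohomogeneity one.
\end{itemize}

\subsection{Tables}\label{app:tables}
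The data in table \ref{tab:exc} are taken from \cite{BS,Sp}. The third column lists
degrees $d_j$ for which the nonzero points of the $c_j$-axis come from regular
vectors. The last two columns refer to the proper connected subgroups $\H$ of maximal
rank.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|l|l|l|c|}\hline
$\G$ & Degrees & Regular & Simple $\H$ & Largest degree of a $W_\H$\\\hline
$\F_4$ & 2,6,8,12 & 8,12 & $B_4,D_4$ & 8\\\hline
$\E_6$ & 2,5,6,8,9,12 & 8,9,12 & none & 8\\\hline
$\E_7$ & 2,6,8,10,12,14,18 & 14,18 & $A_7$ & 12\\\hline
$\E_8$ & 2,8,12,14,18,20,24,30 & 20,24,30 & $A_8,D_8$ & 18\\\hline
\end{tabular}
\caption{The exceptional groups of rank at least four}\label{tab:exc}
\end{center}
\end{table}

\begin{thebibliography}{99}
\bibitem{AP} D.~V. Alekseevsky, F. Podest\`a, \emph{Compact cohomogeneity one
Riemannian manifolds of positive Euler characteristic and quaternionic K\"ahler
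manifolds}, in: Geometry, Topology and Physics, de Gruyter, 1997.
\bibitem{APu} C. Allday, V. Puppe, \emph{Cohomological methods in transformation
groups}, Cambridge Univ. Press, 1993.
\bibitem{Ar} V.~I. Arnold, \emph{Normal forms for functions near degenerate critical
points, the Weyl groups of $A_k$, $D_k$, $E_k$ and Lagrangian singularities}, Funct.
Anal. Appl. 6 (1972).
\bibitem{BS} A. Borel, J. de Siebenthal, \emph{Les sous-groupes ferm\'es de rang
maximum des groupes de Lie clos}, Comment. Math. Helv. 23 (1949).
\bibitem{Br} G.~E. Bredon, \emph{Introduction to compact transformation groups},
Academic Press, 1972.
\bibitem{Fr} P. Frank, \emph{Cohomogeneity one manifolds with positive Euler
characteristic}, arXiv:1202.1165.
\bibitem{Ha86} V. Hauschild, \emph{The Euler characteristic as an obstruction to
compact Lie group actions}, Trans. Amer. Math. Soc. 298 (1986), 549--578.
\bibitem{Ha06} V. Hauschild, \emph{Locally smooth $SU(n+1)$-actions on
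$SU(n+1)/S(U(n-1)\times U(2))$ are unique}, Transform. Groups 11 (2006).
\bibitem{Ha10} V. Hauschild, \emph{Transitive actions and equivariant cohomology as an
unstable $\mathcal A^*$-algebra}, Pacific J. Math. 245 (2010).
\bibitem{Hs} W.-Y. Hsiang, \emph{Cohomology theory of topological transformation
groups}, Springer, 1975.
\bibitem{Ko} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti
numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959).
\bibitem{Ku} S. Kuroki, \emph{Classification of compact transformation groups on
complex quadrics with codimension one orbits}, Osaka J. Math. 46 (2009).
\bibitem{Li} W. Lin, \emph{Cohomology endomorphisms and the fixed point property of
flag manifolds}, arXiv:2611.35297.
\bibitem{Ma} L.~N. Mann, \emph{Finite orbit structure on locally compact manifolds},
Michigan Math. J. 9 (1962).
\bibitem{No} S.~P. Novikov, \emph{Topological invariance of rational Pontrjagin
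classes}, Dokl. Akad. Nauk SSSR 163 (1965).
\bibitem{On} A.~L. Onishchik, \emph{Topology of transitive transformation groups},
Barth, 1994.
\bibitem{PP} S. Papadima, L. Paunescu, \emph{Reduced weighted complete intersection
and derivations}, J. Algebra 183 (1996).
\bibitem{Sh} A.~N. Shchetinin, \emph{Homotopy classification of a certain type of
homogeneous spaces}, Russian Math. Surveys 40:1 (1985), 239--240.
\bibitem{Sl} P. Slodowy, \emph{Simple singularities and simple algebraic groups},
Lecture Notes in Math. 815, Springer, 1980.
\bibitem{Sp} T.~A. Springer, \emph{Regular elements of finite reflection groups},
Invent. Math. 25 (1974).
\bibitem{Uc} F. Uchida, \emph{Smooth actions of special unitary groups on cohomology
complex projective spaces}, Osaka J. Math. 12 (1975), 375--400.
\end{thebibliography}
\end{document}
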